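\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF THE UNIFORM TRUDINGER AND ENERGY BOUNDS FOR FULLY NON-LINEAR EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\footnotesize A short proof is given of the theorem of Guo and Phong that an entropy bound implies Trudinger and energy inequalities, uniformly in the background K\"ahler metric. The solution is translated until the exponential integral to be estimated takes a prescribed value. One Monge-Amp\`ere equation and the Cauchy-Schwarz inequality then bound the translation. The same lemma yields the uniform $L^\infty$ estimates, with no iteration.}
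\end{abstract}

\section{Introduction}

Let $X$ be a compact complex manifold of dimension $n$ with two K\"ahler forms, a fixed one $\omega_X$, and a background form $\omega$ which is allowed to degenerate. Write $V_X=\int_X\omega_X^n$, $V_\omega=\int_X\omega^n$ and $\omega_\varphi=\omega+\ddbar\varphi$, and let $\lambda[h_\varphi]$ be the vector of eigenvalues of $\omega_\varphi$ with respect to $\omega_X$. We are concerned with the equation
\begin{equation}\label{main}
f(\lambda[h_\varphi])=c_\omega e^{F},\qquad \sup\nolimits_X\varphi=0,\qquad \lambda[h_\varphi]\in\Gamma,
\end{equation}
where $c_\omega>0$ is fixed by the normalization $\int_Xe^{nF}\omega_X^n=V_X$. The problem is to estimate $\varphi$ in terms of the entropy
$$
\Ent_p(e^{nF})=\int_X|F|^pe^{nF}\omega_X^n .
$$

For the Monge-Amp\`ere equation and $p>n$, the solution is bounded by the theorem of Ko\l odziej \cite{K}. For the same equation and $p=1$, Di Nezza, Guedj and Lu \cite{DGL} obtained Trudinger and energy inequalities from plurisubharmonic envelopes. General operators $f$ were treated by Guo, Phong and Tong \cite{GPT}, who developed the idea of Chen and Cheng \cite{CC} of comparing $\varphi$ with the solution of an auxiliary Monge-Amp\`ere equation. Guo and Phong \cite{GP} then proved Trudinger and energy inequalities which are uniform in $\omega$. A second proof of the Trudinger inequality, valid for more general entropies, is due to Liu \cite{L}. It rests on a relative $L^\infty$ estimate, proved by the method of \cite{GPT} and De Giorgi iteration. More recently, Dang, Zhang and Zhou \cite{DZZ} combined auxiliary equations with envelopes to reach Monge-Amp\`ere equations in big classes.

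\smallskip
The difficulty faced in \cite{GP} is a circularity. The auxiliary equation attached to the sublevel set $\{\varphi<-s\}$ is normalized by a mass $A_s$, and this mass is essentially the energy which one wants to bound. So $A_s$ has to be carried through the constants of a barrier function. This leads to an inequality with $A_s$ on both sides, which is closed by a separate decay estimate for the sublevel sets. The Trudinger inequality is deduced afterwards.

\smallskip
The purpose of this paper is to show that the circularity disappears if the level $s$ is taken as the unknown. For an explicit convex function $\chi$, we use the intermediate value theorem to {\it choose} $s$ so that
$$
u=\chi(-\varphi-s)\qquad\mbox{satisfies}\qquad\int_Xe^u\,\omega_X^n=4V_X .
$$
The Trudinger and energy bounds for $u$ are then automatic, and only an upper bound for $s$ is missing. The auxiliary equation now has a known mass, and the maximum principle gives a bound for $\int_Xe^{2u}\omega_X^n$. Hence $\{\varphi<-s\}$ cannot have small volume, and $s$ cannot be large. No decay estimate, absorption argument, passage to the limit or iteration is needed.

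\smallskip
What is new is this choice of $s$ and the resulting scheme of proof. The individual tools are known. The auxiliary density and the comparison with it are, up to normalization, those of \cite{GPT,GP}. Applying a convex function to $-\varphi$, rather than a concave one to the auxiliary potential, follows \cite{DGL} and Guedj and Lu \cite{GL}; the latter paper also proves the $L^\infty$ estimate for the Monge-Amp\`ere equation without iteration, using envelopes. Our $\chi$ is essentially the inverse of the weight in \cite{L}. The last step is the Paley-Zygmund argument, followed by the comparison of the volume of a sublevel set with the $L^1$ norm, as in \cite{B,TW}.

\section{Statement of the main results}

The operator $f:\Gamma\to{\bf R}_+$ is subject to the hypotheses of \cite{GPT,GP}:

\smallskip
(1) $\Gamma\subset{\bf R}^n$ is a symmetric cone, containing $\{\lambda_j>0\mbox{ for all }j\}$ and contained in $\{\sum_j\lambda_j>0\}$;

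(2) $f$ is symmetric and homogeneous of degree one;

(3) $\partial f/\partial\lambda_j>0$ on $\Gamma$ for all $j$;

(4) $\prod_{j}\partial f/\partial\lambda_j\ge\gamma$ on $\Gamma$, for a constant $\gamma>0$.

\smallskip
\noindent The following is the main theorem of \cite{GP}.

\begin{theorem}\label{thm1}
Assume (1-4) and $\omega\le\kappa\,\omega_X$. Let $p>0$. Put $q=\frac n{n-p}$ if $p<n$, and let $q>0$ be arbitrary if $p\ge n$. Then every $C^2$ solution $\varphi$ of \eqref{main} satisfies
$$
{\rm (i)}\quad\int_Xe^{\alpha(-\varphi)^q}\omega_X^n\le C_T,\qquad\qquad
{\rm (ii)}\quad\int_X(-\varphi)^{pq}e^{nF}\omega_X^n\le C_e .
$$
The positive constants $\alpha$, $C_T$, $C_e$ are computable from $n,p,q,\omega_X,\kappa,\gamma$ and upper bounds for $c_\omega^n/V_\omega$ and $\Ent_p(e^{nF})$. If $p\ge n$, one can take $\alpha=1$.
\end{theorem}

There is one difference with the wording of the arXiv version of \cite{GP}, where $\omega_X$ and the entropy are not listed among the parameters of $\alpha$. The $\alpha$ constructed there does depend on them, through the $\alpha$-invariant and the constant called $C_6$. For $p<n$, inequality (i) is in fact false with an $\alpha$ independent of the entropy. We show this in \S5, where we also see that our $\alpha$ has the best possible order in the entropy bound.

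\smallskip
The other two theorems of \cite{GP} follow from the same lemma as Theorem \ref{thm1}, and we include them. Their original proofs rely in addition on the $L^\infty$ estimate of \cite{GPT} and on De Giorgi iteration.

\begin{theorem}\label{thm2}
If $p>n$ in Theorem \ref{thm1}, then $\sup_X|\varphi|$ is bounded in terms of $n,p,\omega_X,\kappa,\gamma$ and upper bounds for $c_\omega^n/V_\omega$ and $\Ent_p(e^{nF})$.
\end{theorem}

The last statement concerns a generalization of the constant scalar curvature equation. Let $G^{i\bar j}=\partial\log f(\lambda[h_\varphi])/\partial h_{i\bar j}$, and write $\tr_G\eta=G^{i\bar j}\eta_{i\bar j}$ for a real $(1,1)$-form $\eta$.

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm1}, suppose that $F$ is $C^2$ and satisfies
\begin{equation}\label{coupled}
\tr_G(\ddbar F)=-c_\theta+\tr_G\theta
\end{equation}
for a constant $c_\theta$ and a smooth form $\theta\ge-K_2\omega$, with $K_2>0$. If $\Ent_p(e^{nF})\le K_1$ for some $p\in(0,n]$, then $\sup_X|\varphi|\le C$ and $\sup_XF\le C$, where $C$ depends only on $n,p,\omega_X,\kappa,\gamma$, $c_\omega^n/V_\omega$, $c_\theta,K_1,K_2$. If moreover $\theta\le K_3\omega$, then $\inf_XF\ge-C'$, where $C'$ depends also on $K_3$.
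\end{theorem}

\section{Proof of Theorem \ref{thm1}}

Apart from Green's formula for $\omega_X$, we quote two classical results.

\smallskip
{\it Yau's theorem} \cite{Y}. Every smooth positive volume form on $X$ of total mass $V_\omega$ equals $\omega_\psi^n$ for a smooth function $\psi$ with $\omega_\psi>0$ and $\sup_X\psi=0$.

\smallskip
{\it The H\"ormander-Tian inequality} \cite{H,Ti}. There are $\beta,C_X>0$, depending only on $\omega_X$ and $\kappa$, such that every smooth $\psi$ with $\kappa\omega_X+\ddbar\psi\ge0$ and $\sup_X\psi=0$ satisfies
\begin{equation}\label{tian}
\int_Xe^{-\beta\psi}\omega_X^n\le C_X .
\end{equation}
As $\omega\le\kappa\omega_X$, this applies to the functions given by Yau's theorem.

\smallskip
Let $K$ be an upper bound for $\Ent_p(e^{nF})$, and $R$ an upper bound for $c_\omega^n/(n^n\gamma V_\omega)$. Note that $F$ is continuous. The equation is used only through the following standard facts, where $x_+=\max(x,0)$.

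\begin{lemma}\label{lem1}
There is a constant $C_0=C_0(n,\kappa,\omega_X)$ such that
\begin{equation}\label{facts}
\int_X(-\varphi)_+\,\omega_X^n\le C_0,\qquad\mbox{and}\qquad
\omega_\varphi^n\le RV_\omega\,e^{nF}\omega_X^n\quad\mbox{wherever }\omega_\varphi>0 .
\end{equation}
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem1}.} By (1), $\Delta_{\omega_X}\varphi\ge-n\kappa$. Green's formula at a point where $\varphi=0$, with the Green's function normalized to be non-negative, gives the first inequality. Where $\omega_\varphi>0$, Euler's identity and the arithmetic-geometric mean inequality give
$c_\omega e^F=\sum_j\lambda_j\,\partial f/\partial\lambda_j\ge n(\gamma\prod_j\lambda_j)^{1/n}$, which implies the second. Q.E.D.

\medskip
Define
$$
A=(2n)^pK+4(2p)^pV_X+1,\qquad B=(AR)^{1/p},\qquad \delta=\frac\beta2\,(AR)^{-1/n}.
$$
Let $\chi\ge0$ be a $C^1$ function on an interval $(-\infty,T)$, $0<T\le\infty$, such that
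\begin{equation}\label{ode}
\chi'=\delta\,\chi^{p/n},\qquad\chi(0)=1 .
\end{equation}
Such a function is non-decreasing, convex, and smooth where it is positive. For Theorem \ref{thm1} we need only the case $p<n$, with $T=\infty$ and
\begin{equation}\label{chi}
\chi(t)=(1+\delta t/q)_+^{\,q}.
\end{equation}

\begin{lemma}\label{lem2}
Let $\varphi$ be any $C^2$ function satisfying \eqref{facts}. Suppose that, for some $s\in{\bf R}$, the function $u=\chi(-\varphi-s)$ is defined on all of $X$ and $\int_Xe^u\omega_X^n=4V_X$. Then
$$
\int_Xu^pe^{nF}\omega_X^n<A\qquad\mbox{and}\qquad s\le S:=C_0C_Xe^{2B}V_X^{-2}.
$$
\end{lemma}

\noindent{\em Proof of Lemma \ref{lem2}.}

\smallskip
\noindent{\bf Step 1.} At each point, either $u\le2n|F|$ or $e^{nF}\le e^{u/2}$. Since $u^p\le(2p)^pe^{u/2}$, we get
$$
u^pe^{nF}\le(2n)^p|F|^pe^{nF}+(2p)^pe^u .
$$
Integrating proves the first assertion. As $u^pe^{nF}$ is continuous, we can therefore pick a smooth function $g>u^pe^{nF}$ with $\int_Xg\,\omega_X^n=A$. By Yau's theorem, we can solve
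$$
\omega_\psi^n=\frac{V_\omega}A\,g\,\omega_X^n,\qquad\omega_\psi>0,\qquad\sup\nolimits_X\psi=0 .
$$

\noindent{\bf Step 2.} Let $x_0$ be a maximum point of $2u+\beta\psi$. We claim that $u(x_0)\le B$. If not, then by \eqref{ode},
$$
m:=\frac2\beta\,\chi'(-\varphi(x_0)-s)=\Big(\frac{u(x_0)^p}{AR}\Big)^{1/n}>1 .
$$
The function $u$ is positive, hence $C^2$, near $x_0$. Since $\chi$ is convex, we have at $x_0$
$$
0\ge\ddbar(2u+\beta\psi)\ge\beta\,(\ddbar\psi-m\,\ddbar\varphi).
$$
Together with $\omega\le m\omega$, this gives $0<\omega_\psi\le m\,\omega_\varphi$ at $x_0$. So by \eqref{facts}, at this point
$$
\frac{V_\omega}A\,g\,\omega_X^n=\omega_\psi^n\le m^n\omega_\varphi^n\le\frac{V_\omega}A\,u^pe^{nF}\omega_X^n ,
$$
contrary to the choice of $g$. This proves the claim. As $\psi(x_0)\le0$, it follows that $2u+\beta\psi\le2B$ on $X$, and by \eqref{tian},
$$
\int_Xe^{2u}\omega_X^n\le C_Xe^{2B}.
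$$

\noindent{\bf Step 3.} We may assume $s>0$. Outside $\Omega_s=\{\varphi<-s\}$ we have $u\le1$, so $\int_{\Omega_s}e^u\omega_X^n\ge(4-e)V_X\ge V_X$. By the Cauchy-Schwarz inequality and \eqref{facts},
$$
V_X^2\le\int_Xe^{2u}\omega_X^n\cdot\int_{\Omega_s}\omega_X^n\le C_Xe^{2B}\cdot\frac{C_0}s .
$$
Thus $s\le S$. Q.E.D.

\medskip
\noindent{\em Proof of Theorem \ref{thm1}.} Let $p<n$, and take $\chi$ as in \eqref{chi}. The integral $\int_Xe^{\chi(-\varphi-s)}\omega_X^n$ is continuous in $s$, tends to $\infty$ as $s\to-\infty$, and equals $V_X$ for large $s$. So it equals $4V_X$ for some $s$, and Lemma \ref{lem2} applies. By \eqref{chi}, $-\varphi\le S+(q/\delta)u^{1/q}$, and hence
$$
\alpha(-\varphi)_+^q\le u+C_1,\qquad\mbox{where}\quad\alpha=\Big(\frac\delta{2q}\Big)^q,\quad C_1=\alpha(2S)^q .
$$
This gives (i) with $C_T=4V_Xe^{C_1}$, and (ii) with $C_e=(2/\alpha)^p(A+C_1^pV_X)$.

If $p\ge n$, choose $p'<n$ so close to $n$ that $q'=\frac n{n-p'}$ satisfies $p'q'\ge pq$. Then $q'>q$ and $\Ent_{p'}(e^{nF})\le K+V_X$. The case just proved applies to $(p',q')$, with some constant $\alpha'$. Since $x^q\le\alpha'x^{q'}+C$ and $x^{pq}\le x^{p'q'}+1$ for $x\ge0$, we obtain (i) with $\alpha=1$, and (ii). Q.E.D.

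\section{Proof of Theorems \ref{thm2} and \ref{thm3}}

\noindent{\em Proof of Theorem \ref{thm2}.} For $p>n$, the solution of \eqref{ode} blows up in finite time:
$$
\chi(t)=(1-t/T)^{-r},\qquad r=\frac n{p-n},\qquad T=\frac r\delta .
$$
The function $u=\chi(-\varphi-s)$ is defined on $X$ for $s>s_*:=\sup_X(-\varphi)-T$, and $\int_Xe^u\omega_X^n\to V_X$ as $s\to\infty$. As $s$ decreases to $s_*$, $u$ increases to $T^r(\varphi-\inf_X\varphi)^{-r}$. Since $\varphi$ is Lipschitz, this limit is at least a positive multiple of ${\rm dist}(\cdot,x_1)^{-r}$, where $x_1$ is a minimum point of $\varphi$. Its exponential is not integrable, so $\int_Xe^u\omega_X^n\to\infty$ by monotone convergence. Thus the integral equals $4V_X$ for some $s>s_*$, and Lemma \ref{lem2} gives $\sup_X(-\varphi)\le S+T$. Q.E.D.

\medskip
\noindent{\em Proof of Theorem \ref{thm3}.} The preceding arguments apply to any $C^2$ function $v$ which satisfies \eqref{facts} in place of $\varphi$. They bound $\int_Xe^{\alpha(-v)_+^q}\omega_X^n$ if $p<n$, and $\sup_X(-v)$ if $p>n$. Now $G$ is positive definite, $\tr_G\omega_\varphi=1$, and $\det G\ge\gamma f^{-n}$ in an $\omega_X$-orthonormal frame. By the arithmetic-geometric mean inequality, if $\tr_G\omega_v\le a$ for a constant $a>0$, then $v$ satisfies the second part of \eqref{facts} with $a^nR$ in place of $R$.

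As in \cite{CC,GP}, we use linear combinations of $\varphi$ and $F$. For $v=2\varphi-F/K_2$, equation \eqref{coupled} gives
$$
\tr_G\omega_v=2+\frac{c_\theta}{K_2}-\tr_G\Big(\omega+\frac\theta{K_2}\Big)\le2+\frac{|c_\theta|}{K_2}.
$$
Also $(-v)_+\le-2\varphi+e^{nF}/K_2$, so $v$ satisfies both parts of \eqref{facts} with uniform constants. Lowering $p$ if necessary, we may assume $p<n$, and then $\int_Xe^{\alpha(-v)_+^q}\omega_X^n\le C$ with $q>1$. Since $F\le-K_2v$, this bounds $\int_Xe^{(n+1)F}\omega_X^n$, and hence $\Ent_{n+1}(e^{nF})$. We can now use the exponent $n+1$ for both $\varphi$ and $v$. This yields $-\varphi\le C$ and $F\le-K_2v\le C$.

Suppose next that $\theta\le K_3\omega$, where we may take $K_3>0$. For $w=2\varphi+F/K_3$ we find in the same way $\tr_G\omega_w\le a:=2+|c_\theta|/K_3$. Let $\psi_0$ be given by Yau's theorem for the volume form $(V_\omega/V_X)\,\omega_X^n$. It satisfies \eqref{facts} with $F=0$ and $R=1/V_X$, so $-C\le\psi_0\le0$. At a minimum point of $w-\psi_0$ we have $\omega_w\ge\omega_{\psi_0}>0$, and therefore $1/V_X\le a^nRe^{nF}$. Since $\varphi$ is bounded, $w-\psi_0\ge-C$ at that point, and so on all of $X$. Hence $F\ge K_3w\ge-C'$. Q.E.D.

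\section{The dependence of $\alpha$ on the entropy}

Fix $0<p<n$. Our proof gives $\alpha=(\beta/4q)^q(AR)^{-1/(n-p)}$, which is of order $K^{-1/(n-p)}$ for large $K$. The following example, which is not used in the proofs, shows that this order is optimal.

Take $X={\bf CP}^n$, with $\omega=\omega_X=\ddbar\log(1+|z|^2)$ on ${\bf C}^n$, and $f=(\prod_j\lambda_j)^{1/n}$. Then $\kappa=c_\omega=1$. Fix $b\ge1$, and let $L\ge2$ be so large that $\tau=bL^{-p/n}\le\frac12$. Set
$$
\rho=\frac{1+|z|^2}{e^{-L}+|z|^2},\qquad\varphi=-\tau\log\rho .
$$
These functions are smooth on $X$, with $1\le\rho\le\min(e^L,1+|z|^{-2})$ and $\sup_X\varphi=0$. We have $\omega_\varphi=(1-\tau)\omega+\tau\omega'$, where $\omega'=\ddbar\log(e^{-L}+|z|^2)$ is a K\"ahler form on $X$ of volume $V_X$. Its eigenvalues with respect to $\omega$ are $\rho$, with multiplicity $n-1$, and $e^{-L}\rho^2\le\rho$. Thus $\varphi$ solves \eqref{main} with $e^{nF}=\omega_\varphi^n/\omega^n$, and
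$$
|F|\le\log(2\rho)\le2L,\qquad\omega_\varphi^n\le2^n\rho^{n-1}\omega^n+\tau^n(\omega')^n .
$$
Since $|z|^{2-2n}\big|\log|z|\big|^p$ is integrable near $0\in{\bf C}^n$, it follows that
$$
\Ent_p(e^{nF})\le2^n\int_X\rho^{n-1}(\log2\rho)^p\omega^n+\tau^n(2L)^pV_X\le C(n,p)\,b^n=:K,
$$
for all such $L$. On the ball $|z|^2\le e^{-L}$, whose volume is at least $c(n)e^{-nL}$, we have $-\varphi\ge\tau L/2=\frac b2L^{1/q}$. Hence
$$
\int_Xe^{\alpha(-\varphi)^q}\omega^n\ge c(n)\exp\Big(\big(\alpha(b/2)^q-n\big)L\Big).
$$
Letting $L\to\infty$, we see that (i) forces $\alpha\le n(2/b)^q=C'(n,p)K^{-1/(n-p)}$. As $b$ is arbitrary, no $\alpha>0$ works for all entropy bounds, even if $C_T$ is allowed to depend on the bound.

\end{document}
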